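\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\D{\mathcal{D}}
\def\parts{\operatorname{par}}
\def\tr{\operatorname{tr}}
\def\dash{\mbox{-}}

\title{\bf Composing Laguerre series\\ and counting cyclic words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taylor interpreted products of sums of Laguerre polynomials with parameter $\alpha=-1$ in terms of words. We extend his product rule to a rule for composition, in any number of variables. In particular $l_i(l_j(t))$ has nonnegative integer coefficients in the Laguerre basis for $j>0$, as he observed empirically, and we say what these coefficients count. We also find the generating function for words cyclically avoiding an arbitrary vincular pattern with only ones, removing his hypothesis that all runs of ones have equal length. The formula has size exponential in the number of dashes, and we show that the underlying counting problem is $\#$P-hard.
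\end{abstract}

\section{Introduction}

Suppose that a word must use each of five letters twice, that no letter may be doubled, and that no subword $ab$ may be followed by a disjoint subword $ba$. Up to renaming the letters, how many such words are there? The answer is
\[
\int_0^\infty e^{-t}\,l_5(l_2(t))\,dt=211,
\]
where $l_2(t)=\frac12t^2-t$ and $l_5(t)=\frac1{120}t^5-\frac16t^4+t^3-2t^2+t$ are Laguerre polynomials. The number is known from the enumeration of chord diagrams \cite{KO}. Our interest is in the integrand, which is a \emph{composition} of Laguerre polynomials, where the classical formulas of this kind \cite{EG,FZ,Gessel} involve products.

We use the language of Taylor \cite{Taylor}. A \emph{subword} always consists of consecutive letters, and a word is \emph{Carlitz} if adjacent letters are distinct. A \emph{factorization} $\phi$ on an alphabet $S$ is a finite, possibly empty, list of nonempty words. These words are its \emph{parts}, and $\parts(\phi)$ is their number. For $T\subseteq S$, the \emph{restriction} $\phi|_T$ lists, from left to right, the maximal subwords of parts of $\phi$ whose letters lie in $T$. Thus $(abaa)(ab)$ restricts to $(a)(aa)(a)$ on $\{a\}$. If $A_1,A_2$ are sets of factorizations on disjoint alphabets $S_1,S_2$, then $A_1*A_2$ consists of the factorizations on $S_1\cup S_2$ whose restrictions lie in $A_1$ and $A_2$.

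The \emph{Laguerre series} of a set $A$ is $f_A(t)=\sum_{\phi\in A}l_{\parts(\phi)}(t)$, and the main theorem of \cite{Taylor} is the product rule
\[
f_{A_1*A_2}=f_{A_1}f_{A_2}.
\]
Taylor went on to study the underlying generating functions in the setting of formal group laws \cite{Thesis}. At the end of \cite{Taylor} he asked for an interpretation of composition, reporting that $l_i(l_j(t))$ appears to have nonnegative integer coefficients in the basis $\{l_k\}$ when $j>0$. We know of no earlier proof of this.

In Section~3 we attach to a set $B$ of nonempty factorizations explicit sets $B^{[i]}$, with $B^{[1]}=B$, and prove (Theorem~\ref{main}) that
\[
f_{B_1^{[i_1]}*\cdots*B_m^{[i_m]}}=l_{i_1}(f_{B_1})\cdots l_{i_m}(f_{B_m}).
\]
The product rule is the case $i_1=\cdots=i_m=1$, and Taylor's observation follows from the case $m=1$. The theorem holds in any number of variables, and it determines exactly which substitutions preserve nonnegative integer Laguerre coefficients (Corollary~\ref{closure}).

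We then turn to patterns. A word \emph{contains} the vincular pattern $\tau=1^{m_1}\dash\cdots\dash1^{m_n}$ if for some letter $a$ it has disjoint subwords $a^{m_1},\ldots,a^{m_n}$, in this order. It \emph{cyclically avoids} $\tau$ if none of its rotations contains $\tau$. Burstein and Wilf \cite{BW} counted the words cyclically avoiding $1^m$, and cyclic avoidance of subwords is treated in \cite{EZ,HZ}. Taylor counted the words avoiding any $\tau$ in the ordinary sense, but in the cyclic case he assumed $m_1=\cdots=m_n$ and asked about other patterns.

Sections~4 and~5 remove this hypothesis (Theorem~\ref{cyclic}). Ordinary avoidance is counted by a product that is symmetric in the $m_i$, but on a circle their order matters. For instance, no arrangement of six $a$'s and three $b$'s cyclically avoids $11\dash11\dash1\dash1$, while the twelve rotations of $aaaababab$ and $aabaabaab$ cyclically avoid $11\dash1\dash11\dash1$. Our formula is an alternating sum of traces of matrices, of total dimension $2^n-1$. In Section~6 we show that, unless $\mathrm{FP}=\#\mathrm{P}$, it cannot be replaced by a formula that can be evaluated in polynomial time, as Taylor's can.

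\section{Laguerre series and their products}

The polynomials $l_k(t)=(-1)^kL_k^{(-1)}(t)$ are defined by
\begin{equation}\label{gf}
\sum_{k\geq0}l_k(t)x^k=\exp\Bigl(\frac{tx}{1+x}\Bigr).
\end{equation}
They form a basis of $\Q[t]$, with $l_0=1$, $l_1=t$, and $l_k(0)=0$ for $k\geq1$. The one result of \cite{Taylor} on which our proofs rely is the product rule, which we state for single factorizations. Theorem numbers refer to the arXiv version.

\begin{theorem}[{Taylor \cite[Theorem 2.5]{Taylor}}]\label{product}
Let $\alpha_1,\ldots,\alpha_i$ be factorizations on disjoint alphabets $S_1,\ldots,S_i$. Then
\[
\prod_{c=1}^i l_{\parts(\alpha_c)}(t)=\sum_\phi l_{\parts(\phi)}(t),
\]
where $\phi$ runs over the factorizations on $S_1\cup\cdots\cup S_i$ with $\phi|_{S_c}=\alpha_c$ for all $c$.
\end{theorem}

To keep track of letters, let $w(\phi)$ be the product of the variables $x_s$ over all occurrences of letters $s$ in $\phi$, and put $f_{A,w}(t)=\sum_{\phi\in A}w(\phi)l_{\parts(\phi)}(t)$. Summing Theorem~\ref{product} gives $f_{A_1*A_2,w}=f_{A_1,w}f_{A_2,w}$.

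Let $\Phi$ be the linear map $t^p\mapsto p!$, that is, integration against $e^{-t}$ on $[0,\infty)$. We apply it coefficientwise to series in other variables. If $\xi$ is a power series free of $t$ with no constant term, then
\begin{equation}\label{phi}
\Phi(t^pe^{t\xi})=\frac{p!}{(1-\xi)^{p+1}}\quad(p\geq0),\qquad
\Phi\bigl(t^{-1}(e^{t\xi}-1)\bigr)=-\log(1-\xi).
\end{equation}
In particular $\Phi$ sends \eqref{gf} to $1+x$, so it counts the factorizations with at most one part. We also need a classical orthogonality relation.

\begin{lemma}\label{orth}
For $p,p'\geq1$ we have $\Phi(t^{-1}l_p(t)l_{p'}(t))=\delta_{p,p'}/p$.
\end{lemma}
\begin{proof}
Put $\xi=x/(1+x)$ and $\eta=y/(1+y)$. By \eqref{phi},
\[
\Phi\bigl(t^{-1}(e^{t\xi}-1)(e^{t\eta}-1)\bigr)=\log\frac{(1-\xi)(1-\eta)}{1-\xi-\eta}=-\log(1-xy).
\]
Now compare coefficients of $x^py^{p'}$.
\end{proof}

\section{Composing Laguerre series}

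It costs nothing to work with several variables $t_1,\ldots,t_r$. An \emph{$r$-factorization} is a tuple $\phi=(\phi^1,\ldots,\phi^r)$ of factorizations. Its parts are those of $\phi^1$, followed by those of $\phi^2$, and so on, and it is \emph{nonempty} if it has a part. Restriction, and hence $*$, is defined componentwise. We put
\[
l_\phi=l_{\parts(\phi^1)}(t_1)\cdots l_{\parts(\phi^r)}(t_r),\qquad f_A=\sum_{\phi\in A}l_\phi .
\]
Theorem~\ref{product}, applied in each component, remains true for $r$-factorizations.

\begin{definition}
Let $B$ be a set of nonempty $r$-factorizations on $S$. A \emph{$B$-coloring} with $i$ colors is an $r$-factorization on $S\times\{1,\ldots,i\}$ whose restriction to each $S\times\{c\}$ becomes an element of $B$ when the color $c$ is erased. This element is the \emph{type} of $c$, and the parts of the restriction are the \emph{segments} of $c$. Colorings that differ by a permutation of the colors are identified. As a representative we take the one whose colors first appear in increasing order.

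For distinct colors $c,d$ of the same type, write $c\to d$ if, for every $h$, the $h$th segments of $c$ and $d$ are adjacent within a part, the segment of $c$ being on the left for odd $h$ and on the right for even $h$. A coloring is \emph{reduced} if there is no such pair. The set of reduced $B$-colorings with $i$ colors is $B^{[i]}$.
\end{definition}

For example, let $r=1$ and $B=\{(a)(a)(a)\}$, and write only the colors. Then $(12)(21)(12)$ is not reduced, but $(121212)$ is. The following is our main theorem.

\begin{theorem}\label{main}
Let $B$ be a finite set of nonempty $r$-factorizations. Take an indeterminate $y_\beta$ for each $\beta\in B$, and let $y^\psi$ be the product, over the colors of $\psi$, of the indeterminates of their types. Then
\begin{equation}\label{master}
\sum_{i\geq0}\ \sum_{\psi\in B^{[i]}}y^\psi\,l_\psi=\exp\biggl(\sum_{\beta\in B}\frac{y_\beta}{1+y_\beta}\,l_\beta\biggr).
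\end{equation}
Consequently, if $B_1,\ldots,B_m$ are such sets on disjoint alphabets and $i_1,\ldots,i_m\geq0$, then
\begin{equation}\label{comp}
f_{B_1^{[i_1]}*\cdots*B_m^{[i_m]}}=l_{i_1}(f_{B_1})\cdots l_{i_m}(f_{B_m}).
\end{equation}
\end{theorem}

The proof reduces every coloring to a reduced one. When each color has two segments, this is the familiar collapsing of parallel chords that takes a chord diagram to its shape; see \cite{KO}. The alternation in the definition is what makes it work for any number of segments.

Let $\psi$ be a $B$-coloring, and choose a positive integer $a(c)$ for each color $c$. The \emph{inflation} of $(\psi,a)$ is obtained by replacing each $c$ with new colors $c_1,\ldots,c_{a(c)}$, as follows. If the $h$th segment of $c$ is the word $V$, it is replaced by the \emph{block}
\begin{equation}\label{block}
V^{c_1}V^{c_2}\cdots V^{c_{a(c)}}\quad(h\text{ odd}),\qquad
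V^{c_{a(c)}}\cdots V^{c_2}V^{c_1}\quad(h\text{ even}),
\end{equation}
where superscripts indicate colors.

\begin{lemma}\label{inflate}
Every $B$-coloring is the inflation of exactly one pair $(\psi,a)$ with $\psi$ reduced.
\end{lemma}
\begin{proof}
First let $\phi$ be the inflation of any pair $(\psi,a)$. The letters next to a segment of $c$ in $\psi$ have colors other than $c$, so the copies of $V$ in \eqref{block} are exactly the segments of the new colors. Hence $\phi$ is a $B$-coloring, each $c_j$ has the type of $c$, and $c_1\to\cdots\to c_{a(c)}$. The color $c_{a(c)}$ occupies the right end of the odd blocks of $c$ and the left end of the even ones, and $c_1$ does the opposite. So for $c\neq d$,
\begin{equation}\label{arrow}
c\to d\ \text{ in }\psi\quad\Longleftrightarrow\quad c_{a(c)}\to d_1\ \text{ in }\phi .
\end{equation}

In any coloring, $c\to d$ implies that the first segment of $d$ immediately follows that of $c$. Each color therefore has at most one outgoing and one incoming arrow, there are no cycles, and the colors are partitioned into maximal chains.

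For uniqueness, suppose that $\psi$ is reduced. An arrow of $\phi$ outside the chains $c_1\to\cdots\to c_{a(c)}$ must start at some $c_{a(c)}$. The first segment of its target follows the first block of $c$, so it begins the first block of some $d\neq c$. The target is then $d_1$, contrary to \eqref{arrow}. So these chains are the maximal chains of $\phi$, and $\phi$ determines $(\psi,a)$.

For existence, let $\phi$ be any $B$-coloring and let $c_1\to\cdots\to c_a$ be a maximal chain. For each $h$, the $h$th segments of these colors form a block as in \eqref{block}, and these blocks occur in order of $h$. Blocks $h$ and $h+1$ are not adjacent within a part: the color that ends one also begins the other, and segments are maximal. Replace each block by a single copy of its word $V$ in a new color $c$, and do this for every maximal chain. By the preceding remark these copies are the segments of $c$, so $c$ has the type of $c_1$. We obtain a $B$-coloring $\psi$ of which $\phi$ is an inflation. It is reduced by \eqref{arrow} and the maximality of the chains.
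\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{product}, $(\sum_\beta y_\beta l_\beta)^i$ is the sum of $y^\phi l_\phi$ over the $B$-colorings with $i$ colors, before permutations of the colors are identified. Every color is used, since the elements of $B$ are nonempty, so these permutations act freely. Dividing by $i!$ and summing over $i$, we find
\[
\exp\Bigl(\sum_\beta y_\beta l_\beta\Bigr)=\sum_{\phi}y^\phi l_\phi
=\sum_{\psi\text{ reduced}}l_\psi\prod_{c}\frac{y_{\operatorname{type}(c)}}{1-y_{\operatorname{type}(c)}},
\]
where $\phi$ runs over all $B$-colorings and $c$ over the colors of $\psi$. The second equality is Lemma~\ref{inflate}, because inflation preserves the number of parts in each component. Substituting $y_\beta/(1+y_\beta)$ for $y_\beta$ gives \eqref{master}.

Now set every $y_\beta$ equal to $x$. By \eqref{gf}, the right side of \eqref{master} becomes $\sum_i l_i(f_B)x^i$, so $f_{B^{[i]}}=l_i(f_B)$. The product rule then gives \eqref{comp}.
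\end{proof}

Taking $r=1$ and $B=\{(a)(a)\cdots(a)\}$, with $j$ parts, answers Taylor's question.

\begin{corollary}\label{lilj}
Let $j\geq1$. The coefficient of $l_k(t)$ in $l_i(l_j(t))$ is the number of factorizations with $k$ Carlitz parts such that
\begin{itemize}
\item each of the letters $1,\ldots,i$ is used $j$ times, and they first appear in increasing order;
\item there are no letters $c,d$ whose $h$th occurrences form a subword $cd$ of a part for every odd $h\leq j$ and a subword $dc$ of a part for every even $h\leq j$.
\end{itemize}
\end{corollary}

For instance, $l_2(l_2)=3l_4+6l_3+3l_2+l_1$. The factorizations with two parts are $(1)(212)$, $(12)(12)$ and $(121)(2)$, while $(12)(21)$ is excluded. Applying $\Phi$ to $l_i(l_2(t))$ for $i=2,3,4,5$ gives $1,3,24,211$, the numbers of simple linear chord diagrams found by Krasko and Omelchenko \cite{KO}. The last of these is the example in the introduction.

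Call a polynomial \emph{Laguerre positive} if it is a nonnegative integer combination of products $l_{k_1}(t_1)\cdots l_{k_r}(t_r)$.

\begin{corollary}\label{closure}
Let $f_1,\ldots,f_m$ be real polynomials in $t_1,\ldots,t_r$. Then $g(f_1,\ldots,f_m)$ is Laguerre positive for every Laguerre positive $g$ if and only if each $f_h$ is Laguerre positive and has constant term zero.
\end{corollary}
\begin{proof}
If the condition holds, we can write $f_h=f_{B_h}$ by choosing a different nonempty $r$-factorization for each term of $f_h$, counted with multiplicity. Then \eqref{comp} applies to each term of $g$.

Conversely, taking $g=t_h$ shows that $f_h$ is Laguerre positive. Replacing $x$ by $x/(1-x)$ in \eqref{gf} gives $t^p/p!=\sum_{k=1}^p\binom{p-1}{k-1}l_k(t)$, so we may also take $g=t_h^p/p!$. Laguerre positive polynomials have integer constant terms. Hence $f_h(0)^p/p!$ is an integer for every $p$, which forces $f_h(0)=0$.
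\end{proof}

\section{Cyclic words}

Let $S_1,\ldots,S_k$ be disjoint finite alphabets. Call a word \emph{mixed} if it uses letters from at least two of them. When a mixed word is written around a circle, its maximal arcs with letters in $S_i$ form a factorization, defined up to rotation of the parts. We call this its \emph{cyclic restriction} to $S_i$. Let $\D=\sum_s x_s\,\partial/\partial x_s$, the operator that multiplies a monomial by its degree.

The next result is a cyclic form of the product rule. The idea of pairing two Laguerre series by orthogonality is taken from the proof of \cite[Theorem 5.2]{Taylor}. A double count lets us dispense with the extra variable used there to record the first part.

\begin{proposition}\label{cycprod}
For $1\leq i\leq k$, let $A_i$ be a set of factorizations on $S_i$ that contains the empty one and is closed under rotation of parts, and put $f_i=f_{A_i,w}$. The sum of $w(W)$ over the mixed words $W$ whose cyclic restrictions lie in $A_1,\ldots,A_k$ is
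\[
\D\,\Phi\biggl(t^{-1}\Bigl[\prod_{i=1}^kf_i-1-\sum_{i=1}^k(f_i-1)\Bigr]\biggr).
\]
\end{proposition}
\begin{proof}
The bracket is the sum of $\prod_{i\in J}(f_i-1)$ over the sets $J\subseteq\{1,\ldots,k\}$ with $|J|\geq2$. We show that the term $J$ accounts for the words using exactly the alphabets $S_i$ with $i\in J$. After renumbering, assume $1\in J$. Let $A=A_1\setminus\{\emptyset\}$, and let $B$ be the $*$-product of the sets $A_i\setminus\{\emptyset\}$ for $i\in J\setminus\{1\}$. Then the term is $f_{A,w}f_{B,w}$.

Fix a monomial of degree $N$. Let $u_p$ be the number of pairs $(\alpha,\beta)\in A\times B$, each having $p$ parts, for which $w(\alpha)w(\beta)$ is this monomial. By Lemma~\ref{orth}, its coefficient in $\D\,\Phi(t^{-1}f_{A,w}f_{B,w})$ is $\sum_p Nu_p/p$.

Let $v_p$ be the number of words to be counted that have this weight and have $p$ maximal arcs in $S_1$. Interleaving the parts, $(\alpha,\beta)\mapsto\alpha_1\beta_1\cdots\alpha_p\beta_p$, is a bijection from the $u_p$ pairs onto those of the $v_p$ words that begin in $S_1$ and end outside it. Indeed, for a word of that form the cyclic and ordinary restrictions agree. The set of $v_p$ words is closed under rotation, and for each of them exactly $p$ of the $N$ cyclic shifts give a word of that form. Hence $pv_p=Nu_p$.
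\end{proof}

\section{Cyclically avoiding an arbitrary pattern}

Fix $\tau=1^{m_1}\dash\cdots\dash1^{m_n}$ and put $m=m_1+\cdots+m_n$. Say that a composition $(r_1,\ldots,r_p)$ \emph{admits} $\tau$ if, when separate runs of these lengths are placed around a circle, we can choose disjoint intervals of lengths $m_1,\ldots,m_n$, in this cyclic order, each inside a run. This property is invariant under rotation of the composition. A nonconstant word cyclically avoids $\tau$ exactly when, for each letter, the lengths of its runs around the circle do not admit $\tau$.

Extend the sequence $m_s$ to all $s\in\Z$ with period $n$. For $r\geq1$, define $F_r\colon\Z\to\Z$ by
\[
F_r(s)=\max\{s'\geq s:\ m_{s+1}+\cdots+m_{s'}\leq r\}.
\]
This records how far a run of length $r$ can advance us through the pattern. Call $F\colon\Z\to\Z$ a \emph{circle map} if it is weakly increasing and satisfies $F(s)\geq s$ and $F(s+n)=F(s)+n$. Each $F_r$ is a circle map, and so is any composite of circle maps.

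\begin{lemma}\label{greedy}
Let $F=F_{r_p}\circ\cdots\circ F_{r_1}$. Then $(r_1,\ldots,r_p)$ admits $\tau$ if and only if $F(s)\geq s+n$ for some $s$.
\end{lemma}
\begin{proof}
Read the chosen intervals starting from the first run. We see that the composition admits $\tau$ exactly when there are integers $s=s_0\leq s_1\leq\cdots\leq s_p=s+n$ with $s_h\leq F_{r_h}(s_{h-1})$ for all $h$; the $h$th run receives the intervals of lengths $m_{s_{h-1}+1},\ldots,m_{s_h}$. Given such integers, monotonicity yields $F(s)\geq s+n$. Conversely, if $F(s)\geq s+n$, define $s_h=\min\{s+n,\,F_{r_h}(s_{h-1})\}$.
\end{proof}

The difficulty is that many values of $s$ may work, so we cannot simply sum over $s$. We correct the overcount with a determinant. To a circle map $F$ associate a matrix $R_F$, with rows and columns indexed by $0,\ldots,n-1$. If $F(s)=s'+an$ with $0\leq s'<n$, then row $s$ has the entry $q^a$ in column $s'$ and zeros elsewhere. Clearly $R_FR_G=R_{G\circ F}$.

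Write $\Lambda^jR$ for the matrix of $j\times j$ minors of $R$. It is multiplicative in $R$ by the Cauchy--Binet formula. Write $[q^{<j}]$ for the sum of the coefficients of $q^0,\ldots,q^{j-1}$. The next lemma rests on the fact, familiar from Poincar\'e's rotation number, that all periodic orbits of a circle map travel at the same speed.

\begin{lemma}\label{trace}
For every circle map $F$,
\[
\sum_{j=1}^n(-1)^{j-1}[q^{<j}]\tr\Lambda^jR_F=
\begin{cases}1&\text{if $F(s)<s+n$ for all $s$,}\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
The map induced by $F$ on $\Z/n\Z$ has at least one cycle. If $s$ represents a point on a cycle of length $b$, then $F^b(s)=s+an$ for some $a\geq0$ depending only on the cycle. The points outside the cycles give a nilpotent block of $R_F$, so
\begin{equation}\label{det}
1+\sum_{j=1}^n(-z)^j\tr\Lambda^jR_F=\det(I-zR_F)=\prod_{\text{cycles}}(1-z^bq^a).
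\end{equation}
The sum in the lemma is therefore the negative of the sum of the coefficients in \eqref{det} of the monomials $z^jq^i$ with $i<j$.

Suppose that $F(s)<s+n$ for all $s$. Then $a<b$ for every cycle, so every nonconstant monomial in \eqref{det} has $i<j$. The product vanishes at $z=q=1$, so the coefficients of these monomials sum to $-1$.

Suppose instead that $F(s_0)\geq s_0+n$. Given a cycle, represent a point on it by $s$ with $s_0\leq s<s_0+n$. Then
\[
s+an=F^b(s)\geq F^b(s_0)\geq s_0+bn>s+(b-1)n .
\]
So $a\geq b$ for every cycle, and no monomial in \eqref{det} has $i<j$.
\end{proof}

\begin{theorem}\label{cyclic}
Let $\tau=1^{m_1}\dash\cdots\dash1^{m_n}$ be any vincular pattern with only ones. Put $M_j=\sum_{r=1}^{m-1}x^r\Lambda^jR_{F_r}$ and
\begin{equation}\label{ftau}
f_\tau(x,t)=\sum_{j=1}^n(-1)^{j-1}[q^{<j}]\tr\exp\bigl(tM_j(I+M_j)^{-1}\bigr).
\end{equation}
Then the sum of $w(W)$ over all words $W$ on $\{1,\ldots,k\}$ that cyclically avoid $\tau$ is
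\[
1+\sum_{i=1}^k\frac{x_i-x_i^m}{1-x_i}
+\D\,\Phi\biggl(t^{-1}\Bigl[\prod_{i=1}^kf_\tau(x_i,t)-1-\sum_{i=1}^k\bigl(f_\tau(x_i,t)-1\bigr)\Bigr]\biggr).
\]
\end{theorem}
\begin{proof}
The matrix $M_j$ is divisible by $x$, so we may substitute it into \eqref{gf}. This gives $\exp(tM_j(I+M_j)^{-1})=\sum_pl_p(t)M_j^p$. If $r\geq m$, then $F_r(s)\geq s+n$ for all $s$, so $\Lambda^jR_{F_r}$ is divisible by $q^j$. Hence
\[
M_j^p\equiv\sum_{r_1,\ldots,r_p\geq1}x^{r_1+\cdots+r_p}\,\Lambda^jR_{F_{r_p}\circ\cdots\circ F_{r_1}}\pmod{q^j}.
\]
By Lemmas~\ref{greedy} and~\ref{trace}, $f_\tau(x,t)$ is the sum of $x^{r_1+\cdots+r_p}l_p(t)$ over the compositions, including the empty one, that do not admit $\tau$. Proposition~\ref{cycprod}, with one-letter alphabets, now counts the nonconstant words. A constant word cyclically avoids $\tau$ exactly when its length is less than $m$, and these words give the first two terms.
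\end{proof}

The generating function is rational, as one expects from a condition that a finite automaton can check. The next proposition shows how to evaluate it. Put $\theta_\nu=(x-x^\nu)/(1-x^\nu)$.

\begin{proposition}\label{shape}
Let $\mu=\max_s m_s$. There are polynomials $P_\nu\in\Q(x)[t]$ such that
\[
f_\tau(x,t)=e^{t\theta_\mu}+t\sum_{\nu\in\{m_1,\ldots,m_n\}}P_\nu(x,t)\,e^{t\theta_\nu}.
\]
\end{proposition}
\begin{proof}
At $q=0$ the matrix $R_{F_r}$ is upper triangular, and its diagonal entry in row $s$ is $1$ if $r<m_{s+1}$ and $0$ otherwise. So $M_j$ is triangular at $q=0$. Its diagonal entry at a $j$-subset $J$ is $x+\cdots+x^{\nu(J)-1}$, where $\nu(J)=\min_{s\in J}m_{s+1}$. The corresponding diagonal entry of $K_j=M_j(I+M_j)^{-1}$ is $\theta_{\nu(J)}$. The coefficients of $q^0$ therefore contribute
\[
\sum_{J\neq\emptyset}(-1)^{|J|-1}e^{t\theta_{\nu(J)}}=e^{t\theta_\mu}
\]
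to \eqref{ftau}. Here the other terms cancel in pairs, by adding or removing a fixed $s$ with $m_{s+1}=\mu$.

The remaining coefficients are determined by $\frac{\partial}{\partial q}\tr e^{tK_j}=t\tr\bigl(\frac{\partial K_j}{\partial q}e^{tK_j}\bigr)$. Modulo $q^j$, the matrix $\prod_\nu(K_j-\theta_\nu I)$ is nilpotent. So the entries of $e^{tK_j}$ are combinations of the $e^{t\theta_\nu}$ with polynomial coefficients in $t$, and the result follows.
\end{proof}

Thus finitely many uses of \eqref{phi} evaluate $\Phi$ in Theorem~\ref{cyclic}, and $\D$ turns the logarithms into rational functions. We carry this out for patterns with one dash. Since $1^a\dash1^b$ and $1^b\dash1^a$ are the same on a circle, we may assume $a\leq b$.

\begin{corollary}
Let $1\leq a\leq b$ and $\kappa=x^b(1-x)/(1-x^a)$. The generating function by length for the $k$-ary words cyclically avoiding $1^a\dash1^b$ is
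\[
1+k\,\frac{x-x^{a+b}}{1-x}+x\frac{d}{dx}\biggl[\log\frac{(1-\theta_b)^k}{1-k\theta_b}-kx^b
+\sum_{i=1}^k\binom ki\frac{(i-1)!\,\kappa^i}{(1-i\theta_a-(k-i)\theta_b)^i}\biggr].
\]
\end{corollary}
\begin{proof}
For $r<a$, for $a\leq r<b$ and for $b\leq r<a+b$, the matrix $R_{F_r}$ is respectively
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\q&0\end{pmatrix}.
\]
The term $j=1$ of \eqref{ftau} is $e^{t\theta_a}+e^{t\theta_b}$. We have $M_2=(x+\cdots+x^{a-1})-q(x^b+\cdots+x^{a+b-1})$, so the term $j=2$ is $-(1-t\kappa)e^{t\theta_a}$. Hence $f_\tau=e^{t\theta_b}+t\kappa e^{t\theta_a}$. Now expand $f_\tau^k$ and apply \eqref{phi}, noting that $\kappa/(1-\theta_a)=x^b$.
\end{proof}

For binary words and the pattern $1\dash11$, this gives $1+2x+4x^2+6x^3+6x^4+2x^6+2x^8+\cdots$.

\section{The cost of counting}

Fix $k\geq2$, and let $c(\tau,N)$ be the number of $k$-ary words of length $N$ that cyclically avoid $\tau$. Working modulo $x^{N+1}$ and $q^j$ in Theorem~\ref{cyclic}, we can compute $c(\tau,N)$ in time $2^{O(n)}(m+N)^{O(1)}$. The product formulas of \cite{Taylor}, for ordinary avoidance and for cyclic avoidance with equal runs, can be evaluated in polynomial time. One would like such a formula for all cyclic patterns, but the following theorem rules it out unless $\mathrm{FP}=\#\mathrm{P}$.

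\begin{theorem}\label{hard}
For each fixed $k\geq2$, computing $c(\tau,N)$ is $\#\mathrm{P}$-hard under polynomial-time Turing reductions, even when $\tau$ is written out in full and $N$ is given in unary.
\end{theorem}

For a finite nonempty set $D$ of nonnegative integers, let $\gamma_p(D)$ be the number of $p$-element subsets of $D$ up to translation. We first show that these numbers can be recovered from cyclic avoidance.

\begin{lemma}\label{translate}
Let $D=\{d_1<\cdots<d_n\}$, and put $P=2d_n+1$, $d_{n+1}=d_1+P$ and $\lambda=n+1$. Let $\tau$ be the pattern with $m_s=\lambda(d_{s+1}-d_s)$. If $1\leq L\leq n$ and $N=m+L$, then
\[
k^N-c(\tau,N)=k+kN\sum_{p=1}^L\gamma_p(D)\binom{L-1}{p-1}(k-1)^pk^{L-p}.
\]
\end{lemma}
\begin{proof}
Since $N<2m$, at most one letter of a word can supply a cyclic occurrence of $\tau$. We count the words in which the letter $1$ does so, and multiply by $k$. One of these words is constant.

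In any other such word, choose an occurrence. It consists of $n$ arcs separated by $n$ possibly empty gaps of total length $L$. Label the gap before the $s$th arc by $d_s$. If a gap ends in the letter $1$, move the next arc back by one place. No arc can pass a letter other than $1$, so after finitely many moves every nonempty gap ends in such a letter.

Let $X=\{\xi_1<\cdots<\xi_p\}\subseteq D$ be the set of labels of the nonempty gaps. Put $\xi_{p+1}=\xi_1+P$ and $g_h=\xi_{h+1}-\xi_h$. The word is then a rotation of
\begin{equation}\label{normal}
Y_1\,1^{\lambda g_1}\,Y_2\,1^{\lambda g_2}\cdots Y_p\,1^{\lambda g_p},
\end{equation}
where the $Y_h$ are nonempty words of total length $L$, none ending in $1$. Conversely, every rotation of such a word is nonconstant and has a cyclic occurrence of $\tau$ in the letter $1$.

The sequence $(g_h)$ carries the same information as the translation class of $X$. There are $\binom{L-1}{p-1}(k-1)^pk^{L-p}$ choices of $(Y_h)$ and $N$ rotations. It remains to check that different choices give different words. As $L<\lambda$, the maximal cyclic runs of ones of length at least $\lambda$ begin exactly at the powers displayed in \eqref{normal}, and the $h$th has length less than $\lambda(g_h+1)$. So the word determines the $g_h$ and $Y_h$ up to a cyclic shift of the indices. Finally, $g_p$ is the only $g_h$ exceeding $P/2$, which determines the shift and the rotation.
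\end{proof}

We now encode a graph in the set $D$, using integers with distinct differences. A similar device is used for circulant graphs in \cite{CGV}.

\begin{proof}[Proof of Theorem~\ref{hard}]
Counting the vertex covers of a graph, or equivalently the satisfying assignments of a monotone $2$-CNF formula, is $\#$P-complete \cite{Valiant}. Let $G$ have vertices $1,\ldots,v$ and edges $\epsilon_1,\ldots,\epsilon_b$, with $b\geq1$, and let $E_j=\{0,1,\ldots,v\}\setminus\epsilon_j$.

Put $Q=2(v+b)+1$ and $a_i=Qi^2+i$ for $0\leq i\leq v+b$. A nonzero difference $a_i-a_{i'}$ determines $i-i'$ by reduction modulo $Q$. It then determines $i+i'$, and so both $i$ and $i'$. Put $H=2a_v+1$ and
\[
D=\{a_i+Ha_j:\ 1\leq j\leq b,\ i\in E_j\}.
\]
We say that $a_i+Ha_j$ lies in column $i$ and row $j$. By the choice of $H$, a difference $(a_{i'}-a_i)+H(a_{j'}-a_j)$ determines both $a_{i'}-a_i$ and $a_{j'}-a_j$. In particular, distinct pairs $(i,j)$ give distinct elements of $D$.

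Suppose that $X$ and $X+\delta$ are subsets of $D$, with $|X|\geq2$ and $\delta\neq0$. A difference that changes both the row and the column is realized by only one pair of elements, so $\delta$ changes just one of them. If it changes the row, then $\delta$ determines the old and new rows. In that case $X$ lies in one row, and $X+\delta$ occupies the same columns in another. The same holds with rows and columns exchanged. So the translation classes of subsets with at least two elements are of three kinds.
\begin{enumerate}
\item A subset lying in no single row or column forms a class by itself.
\item Subsets of columns are classified by their sets of rows. Column $0$ meets every row, so every set of at least two rows occurs.
\item Subsets of rows are classified by their sets of columns. The sets that occur are those of size at least two contained in some $E_j$.
\end{enumerate}
A subset of $\{0,\ldots,v\}$ lies in some $E_j$ exactly when its nonzero elements fail to cover some edge. If $G$ has $C$ vertex covers, there are $2(2^v-C)$ such subsets, and $1+|\bigcup_jE_j|$ of them have size less than two. Write $\sigma(u)=2^u-u-1$, and let $b_i$ be the number of elements of $D$ in column $i$. Then
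\[
\sum_{p\geq2}\gamma_p(D)=\sigma(|D|)-\sum_j\sigma(|E_j|)-\sum_i\sigma(b_i)+\sigma(b)+2(2^v-C)-1-\Bigl|\bigcup_jE_j\Bigr| .
\]

The elements of $D$, and hence the length of the pattern in Lemma~\ref{translate}, are bounded by a polynomial in $v+b$. The equations of that lemma for $L=1,\ldots,|D|$ form a triangular system with nonzero diagonal. Thus $|D|$ values of $c(\tau,N)$ give all the $\gamma_p(D)$, and hence $C$, in polynomial time.
\end{proof}

\section{Questions and future directions}

We have not been able to extend Corollary~\ref{lilj} to other formal group laws. Define polynomials $p_i(t)$ by $\sum_ip_i(t)x^i=e^{tg(x)}$, where $g(x)=x+\cdots$ and $1/g'(x)$ has nonnegative integer coefficients. Must $p_i(p_j(t))$ have nonnegative coefficients in the basis $\{p_k\}$ for $j>0$? The Laguerre polynomials are the case $1/g'(x)=(1+x)^2$, and the binomial coefficients are the case $1/g'(x)=1+x$.

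Taylor also asked for a formula counting occurrences of a pattern, which we have not addressed. Finally, rotating or reversing $(m_1,\ldots,m_n)$ does not change the number of cyclic avoiders, while the example in the introduction shows that other rearrangements can. It would be interesting to know whether two patterns can have the same series $f_\tau$ for any other reason.

\end{document}
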